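# Determinantal Probability Measures by One-Site Conditioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Lyons (2003) on the determinantal probability measure of a positive contraction: conditional negative association with external fields, stochastic domination, tail triviality and concentration. Negative association and domination are two cases of one inequality, which is proved by a single induction using Schur complements. Exterior algebra, dilations and stable polynomials are not needed. The same conditioning step gives a direct proof of Lyons's completeness theorem.

## §1. Introduction

Let $E$ be a finite or countable set, identified with the standard basis of real or complex $\ell^2(E)$. An operator $Q$ on $\ell^2(E)$ is a **positive contraction** if it is self-adjoint and $0\le Q\le I$. Write $Q{\restriction}A$ for its principal submatrix indexed by $A$. The **determinantal probability measure** $\mathbf P^Q$ is the law of a random set $\mathfrak S\subseteq E$ satisfying
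$$
\mathbf P^Q[A\subseteq\mathfrak S]=\det(Q{\restriction}A)\qquad\text{for all finite }A\subseteq E. \tag{1.1}
$$
These equations have at most one solution, by inclusion-exclusion. In particular, $\mathfrak S\cap A$ has law $\mathbf P^{Q\restriction A}$.

Such processes go back to Macchi (1975). Diagonal matrices give product measures, and the transfer current matrix of a graph gives its uniform spanning tree (Burton and Pemantle, 1993). The general discrete theory was developed by Lyons (2003).

To state his results, let $\mathcal F(A)$ be the $\sigma$-field generated by the indicators $X_e:=\mathbf 1_{\{e\in\mathfrak S\}}$, $e\in A$. The **tail** is the intersection of $\mathcal F(E\setminus F)$ over all finite $F$. Functions on $2^E$ are taken to be bounded and Borel, and "increasing" refers to inclusion. We write $\mathbf P\preccurlyeq\mathbf P'$ if $\mathbf E f\le\mathbf E'f$ for all increasing $f$. A measure has **negative associations** if $\mathbf E[fg]\le\mathbf E[f]\,\mathbf E[g]$ whenever $f$ and $g$ are increasing and depend on disjoint subsets of $E$.

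An **external field** is a function $w:E\to(0,\infty)$ equal to 1 off a finite set. To impose it is to weight each $S\subseteq E$ by $\prod_{e\in S}w(e)$ and normalize. A measure has **conditional negative associations with external fields** if it has negative associations after we impose any field and condition on any values, of positive probability, of finitely many $X_e$.

**Theorem 1.1.** *For every positive contraction $Q$, the measure $\mathbf P^Q$ exists and has the following properties.*

1. *For disjoint finite $A,B\subseteq E$, the probability $\mathbf P^Q[A\subseteq\mathfrak S,\ B\cap\mathfrak S=\emptyset]$ is the determinant of the matrix indexed by $A\cup B$ whose columns in $A$ come from $Q$ and whose columns in $B$ come from $I-Q$.*
2. *It has conditional negative associations with external fields. Moreover, every weak limit of the weighted and conditioned measures has negative associations.*
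3. *Its tail is trivial.*
4. *If $A$ is finite and nonempty, $\mu:=\mathbf E^Q|\mathfrak S\cap A|$ and $a>0$, then $\mathbf P^Q\big[\,\big||\mathfrak S\cap A|-\mu\big|\ge a\big]\le2e^{-2a^2/|A|}$.*
5. *If $Q\le K\le I$, then $\mathbf P^Q\preccurlyeq\mathbf P^K$.*

This contains Theorem 8.1 of Lyons (2003), where the determinant in (1) is written as an inner product of multivectors and $Q$ and $K$ are assumed to commute. Borcea, Brändén and Liggett (2009) removed that assumption; see also Goldman (2010) and Lyons (2014). The limits in (2) cover conditioning on infinite sets and fields of infinite support.

Lyons's other main result (Theorems 7.2 and 7.11 of his paper) concerns the orthogonal projection $P_H$ onto a closed subspace $H$.

**Theorem 1.2.** *Almost surely under $\mathbf P^{P_H}$, the vectors $P_He$ for $e\in\mathfrak S$ span a dense subspace of $H$, and the restrictions to $\mathfrak S$ of the elements of $H$ are dense in $\ell^2(\mathfrak S)$.*

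The substance of Theorem 1.1 lies in (2) and (5). Earlier proofs of (2) first pass to a random set of constant size, because the induction of Feder and Mihail (1992) uses constant size to find a site positively correlated with a given increasing event. That induction also needs the case of one site against an increasing event to be established beforehand.

- Lyons (2003, 2014) treats projections first. He proves domination by exterior algebra, identifies the conditioned subspaces, runs the induction, and then dilates contractions to projections. Tripathi (2020) avoids exterior algebra in the domination step for projections of finite rank.
- Borcea, Brändén and Liggett (2009) reach constant size by homogenizing a stable polynomial. They obtain domination by a separate argument with such polynomials.

We replace these steps by one induction on the contractions themselves (Theorem 3.1). Its pattern is that of Feder and Mihail, as analyzed by Pemantle (2000), with two changes that appear to be new. First, the statement involves two kernels, so the induction hypothesis itself supplies the one-site inequality and domination comes out at the same time. Second, the positively correlated site is found by minimizing over the second kernel, so constant size plays no role. For (3) we reproduce the argument of Alishahi, Barzegar and Zamani (2022). No result about determinantal measures is assumed.

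Section 2 contains the linear algebra, and Section 3 the induction. Theorem 1.1 is deduced in Section 4. Section 5, which uses only Section 2, proves Theorem 1.2.

## §2. Conditioning and External Fields

Fix a positive contraction $Q$ and a site $e\in E$. Split off the row and column of $e$:
$$
Q=\begin{pmatrix}p&v^*\\ v&R\end{pmatrix},\qquad Q^1:=R-\frac{vv^*}{p},\qquad Q^0:=R+\frac{vv^*}{1-p}.
$$
If $p\in\{0,1\}$, then $v=0$ by positivity of $Q$ or $I-Q$, and we put $Q^1:=Q^0:=R$. Both operators act on $\ell^2(E\setminus\{e\})$. Forming them commutes with restriction to any subset containing $e$.

**Lemma 2.1.** *We have $0\le Q^1\le Q^0\le I$. If $Q\le K\le I$, then $Q^1\le K^1$ and $Q^0\le K^0$.*

*Proof.* Clearly $Q^1\le R\le Q^0$. Completing the square gives, for $x\in\ell^2(E\setminus\{e\})$,
$$
(Q^1x,x)=\min_t\,\big(Q(x+te),\,x+te\big).
$$
Thus $Q^1$ is nonnegative and monotone in $Q$. The assertions about $Q^0$ follow from $I-Q^0=(I-Q)^1$. ∎

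**Lemma 2.2.** *The measure $\mathbf P^Q$ exists. Under it, $X_e=1$ with probability $p$, and given $X_e=i$, the set $\mathfrak S\setminus\{e\}$ has law $\mathbf P^{Q^i}$.*

*Proof.* For finite $A\subseteq E\setminus\{e\}$, we have
$$
\det\big(Q{\restriction}(A\cup\{e\})\big)=p\det(Q^1{\restriction}A),\qquad
\det(Q{\restriction}A)=p\det(Q^1{\restriction}A)+(1-p)\det(Q^0{\restriction}A).
$$
The first identity is Schur's determinant formula. The second holds because $R=pQ^1+(1-p)Q^0$ and the determinant is affine along a line with direction of rank at most one.

Hence, whenever $\mathbf P^{Q^0}$ and $\mathbf P^{Q^1}$ exist, the mixture described in the lemma satisfies (1.1). Existence follows by induction for finite $E$, and then by Kolmogorov's extension theorem for infinite $E$. Uniqueness identifies $\mathbf P^Q$ with the mixture in both cases. ∎

These conditional kernels are well known. See Shirai and Takahashi (2003) for $Q^1$, and Poulson (2020) for the use of both kernels in sampling.

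Now let $E$ be finite and $Z:=\operatorname{diag}(z_e)$. Expanding $\prod_e\big(1+(z_e-1)X_e\big)$ and using (1.1) gives the generating function
$$
\mathbf E^Q\prod_{e\in\mathfrak S}z_e=\det\big(I+Q(Z-I)\big)=\det(QZ+I-Q). \tag{2.1}
$$

**Lemma 2.3.** *Let $E$ be finite. Imposing a field $w$ on $\mathbf P^Q$ yields $\mathbf P^{Q_w}$ for some positive contraction $Q_w$. If $w$ is a constant $\lambda\ge1$, then $Q_w\ge Q$.*

*Proof.* Put $W:=\operatorname{diag}(w)$, $T:=W^{1/2}Q^{1/2}$ and $M:=I-Q+T^*T$. The matrix $M$ is positive definite and $T^*T\le M$, so $Q_w:=TM^{-1}T^*$ is a positive contraction. Two uses of $\det(I+BC)=\det(I+CB)$ give
$$
\det M\cdot\det\big(I+Q_w(Z-I)\big)=\det\big(M+T^*(Z-I)T\big)=\det\big(I+Q(WZ-I)\big).
$$
By (2.1), this is the first assertion. For $w\equiv\lambda\ge1$, we have $Q_w=\lambda Q\big(I+(\lambda-1)Q\big)^{-1}$, and $\lambda x/(1+(\lambda-1)x)\ge x$ on $[0,1]$. ∎

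## §3. Stochastic Domination and Negative Association

A function on $2^A$ is regarded as a function on $2^E$ by way of $S\mapsto S\cap A$.

**Theorem 3.1.** *Let $E$ be finite and $A\subseteq E$. Let $Q$ and $K$ be positive contractions on $\ell^2(E)$ and $\ell^2(A)$, respectively, with $Q{\restriction}A\le K$. If $f:2^A\to\mathbb R$ and $g:2^{E\setminus A}\to[0,\infty)$ are increasing, then*
$$
\mathbf E^Q[fg]\le\mathbf E^K[f]\;\mathbf E^Q[g]. \tag{3.1}
$$

Taking $A=E$ and $g=1$ gives stochastic domination. Taking $K=Q{\restriction}A$ gives negative associations, since adding a constant to $g$ does not change a covariance.

*Proof.* We use induction on $|E|$. The case $A=\emptyset$ is trivial, so let $A\ne\emptyset$. Since $\mathbf E^Q[g]\ge0$ and $\mathbf E^K[f]$ is continuous in $K$, we may assume that $K$ minimizes $\mathbf E^K[f]$ on the compact set $\{K: Q{\restriction}A\le K\le I\}$.

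For a site $e\in A$, define increasing functions of $S\subseteq A\setminus\{e\}$ by $f_0(S):=f(S)$ and $f_1(S):=f(S\cup\{e\})$. Put
$$
p:=Q(e,e),\qquad r:=K(e,e),\qquad a_i:=\mathbf E^{K^i}[f_i],\qquad b_i:=\mathbf E^{Q^i}[g]\qquad(i=0,1).
$$
Note that $p\le r$.

We first choose $e$ so that $a_1\ge a_0$. A site with $r\in\{0,1\}$ will do, because there $K^1=K^0$ and $f_1\ge f_0$. Suppose there is no such site. By Lemma 2.3 and the minimality of $K$, imposing a constant field $\lambda\ge1$ on $\mathbf P^K$ cannot lower the expectation of $f$. Therefore
$$
0\le\frac{d}{d\lambda}\bigg|_{\lambda=1}\frac{\mathbf E^K\big[f\lambda^{|\mathfrak S|}\big]}{\mathbf E^K\big[\lambda^{|\mathfrak S|}\big]}=\sum_{e\in A}\operatorname{Cov}^K(f,X_e).
$$
By Lemma 2.2, the term indexed by $e$ is $r(1-r)(a_1-a_0)$. Some term is nonnegative, and we choose its site.

Now apply the induction hypothesis on $E\setminus\{e\}$. By Lemma 2.1,
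$$
Q^i{\restriction}(A\setminus\{e\})=(Q{\restriction}A)^i\le K^i,
$$
so $\mathbf E^{Q^i}[f_ig]\le a_ib_i$ for $i=0,1$. Also $Q^1\le Q^0$, so the domination case of the hypothesis, applied to the function $g$, gives $b_1\le b_0$. With Lemma 2.2, we conclude that
$$
\begin{aligned}
\mathbf E^Q[fg]&\le p\,a_1b_1+(1-p)\,a_0b_0\\
&=\big(pa_1+(1-p)a_0\big)\big(pb_1+(1-p)b_0\big)+p(1-p)(a_1-a_0)(b_1-b_0)\\
&\le\big(ra_1+(1-r)a_0\big)\big(pb_1+(1-p)b_0\big)\\
&=\mathbf E^K[f]\;\mathbf E^Q[g].
\end{aligned}
$$
The second inequality uses $a_1\ge a_0$, $\ 0\le b_1\le b_0$ and $p\le r$. ∎

## §4. The Infinite Case

Call an event a **cylinder** if it depends on finitely many sites. The passage to infinite $E$ rests on a standard approximation.

**Lemma 4.1.** *Let $A$ be countable, $\nu$ a finite Borel measure on $2^A$, and $\mathcal A\subseteq2^A$ an increasing event. For each $\epsilon>0$, there is an increasing cylinder $\mathcal C$ with $\nu(\mathcal A\triangle\mathcal C)<\epsilon$.*

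*Proof.* Choose a compact $\mathcal K\subseteq\mathcal A$ with $\nu(\mathcal A\setminus\mathcal K)<\epsilon/2$, and finite sets $A_n\uparrow A$. The increasing cylinders
$$
\mathcal C_n:=\{S: T\cap A_n\subseteq S\text{ for some }T\in\mathcal K\}
$$
contain $\mathcal K$ and shrink as $n$ grows. By compactness, a set lying in all of them contains a member of $\mathcal K$, so it lies in $\mathcal A$. Thus $\mathcal C_n$ works for large $n$. ∎

Up to an additive constant, an increasing function is a uniform limit of positive combinations of indicators of its upper level sets. Hence domination and negative associations need only be checked on increasing cylinders. For domination, apply the lemma to the sum of the two measures. For negative associations, apply it to the marginals on the two disjoint sets.

*Proof of Theorem 1.1.* Existence is part of Lemma 2.2.

(1) Apply (2.1) to $Q{\restriction}(A\cup B)$ and extract the coefficient of $\prod_{e\in A}z_e$, using linearity of the determinant in each column.

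(2) Take any finite $F$ containing the conditioned sites and the sites where $w\ne1$. On $F$, the weighted and conditioned measure is obtained from $\mathbf P^{Q\restriction F}$ by the same two operations. By Lemmas 2.3 and 2.2, it is deterministic at the conditioned sites and is given by a positive contraction on the rest of $F$. Theorem 3.1 therefore gives the required inequality for increasing cylinders. This inequality passes to weak limits, and Lemma 4.1 finishes the argument.

(3) We show that for disjoint $A,B\subseteq E$ and all events $\mathcal A\in\mathcal F(A)$ and $\mathcal B\in\mathcal F(B)$,
$$
\big|\mathbf P^Q(\mathcal A\cap\mathcal B)-\mathbf P^Q(\mathcal A)\,\mathbf P^Q(\mathcal B)\big|\le\sum_{a\in A,\ b\in B}|Q(a,b)|^2. \tag{4.1}
$$
Events can be approximated by cylinders, so we may take $A$ and $B$ finite. Put $N_A:=|\mathfrak S\cap A|$ and $N_B:=|\mathfrak S\cap B|$. Let $f:=\mathbf 1_{\mathcal A}$, and let $g$ be either $\mathbf 1_{\mathcal B}$ or $-\mathbf 1_{\mathcal B}$. The functions $N_A\pm f$ and $N_B\pm g$ are increasing, so (2) gives
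$$
0\ge\operatorname{Cov}(N_A+f,\,N_B+g)+\operatorname{Cov}(N_A-f,\,N_B-g)=2\operatorname{Cov}(N_A,N_B)+2\operatorname{Cov}(f,g).
$$
Since $\operatorname{Cov}(X_a,X_b)=-|Q(a,b)|^2$ for $a\ne b$, this proves (4.1).

Now let $A$ be finite and $\mathcal B$ be a tail event. We may take $B=E\setminus F$ with $F\supseteq A$ finite. As $F\uparrow E$, the right side of (4.1) tends to 0, because the rows of $Q$ are square summable. Thus $\mathcal B$ is independent of every cylinder, and hence of itself.

(4) Let $\lambda_j\in[0,1]$ be the eigenvalues of $Q{\restriction}A$. By (2.1),
$$
\mathbf E^Q z^{|\mathfrak S\cap A|}=\prod_j(1-\lambda_j+\lambda_jz).
$$
So $|\mathfrak S\cap A|$ is distributed as a sum of $|A|$ independent Bernoulli variables. The inequality of Hoeffding (1963) says that a sum of $n$ independent $[0,1]$-valued variables deviates from its mean by at least $a$ with probability at most $2e^{-2a^2/n}$. This gives (4).

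(5) Apply Theorem 3.1 to $Q{\restriction}F\le K{\restriction}F$ for each finite $F$, and then Lemma 4.1. ∎

**Remark 4.2.** The covariance argument for (4.1) is Alishahi, Barzegar and Zamani's version of an inequality of Bulinski and Shabanovich (1998). The representation in (4) by independent variables is also known; see Hough, Krishnapur, Peres and Virág (2006).

## §5. Completeness

Lyons (2003, Remark 7.12) asked for a simple direct proof of the first half of Theorem 1.2. The proof below follows a fixed vector of $Q$ through successive conditionings. That strategy is due to Bufetov, Qiu and Shamov (2021), who proved completeness on general spaces with the help of operator-valued martingales. The last step adapts one of Lyons, whose model was Morris (2003). Here finitely many conditionings suffice, and no martingale convergence is needed.

**Theorem 5.1.** *Let $Q$ be a positive contraction. Then $\mathbf P^Q$-a.s., the only $h\in\ell^2(E)$ that satisfies $Qh=h$ and vanishes on $\mathfrak S$ is $h=0$.*

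*Proof.* In the block notation of Section 2, write $h=(t,x)$ with $t=h(e)$. The equation $Qh=h$ reads
$$
v^*x=(1-p)t,\qquad Rx+tv=x.
$$
It follows that
$$
Q^0x=x,\qquad\text{and if }h(e)=0,\text{ then also }Q^1x=x. \tag{5.1}
$$

Fix $o\in E$ and finite sets $F_n\uparrow E\setminus\{o\}$. Discard the null set of configurations that lie in some cylinder of probability 0. For each remaining $S$, repeated use of Lemma 2.2 shows that, given $\mathfrak S\cap F_n=S\cap F_n$, the law of $\mathfrak S\setminus F_n$ is $\mathbf P^{Q_n}$. Here $Q_n$ is obtained from $Q$ by applying the operation $(\cdot)^1$ at the sites of $F_n\cap S$ and $(\cdot)^0$ at the sites of $F_n\setminus S$. Put
$$
\pi_n(S):=\mathbf P^Q[o\notin\mathfrak S\mid\mathfrak S\cap F_n=S\cap F_n]=\big((I-Q_n)o,\,o\big).
$$

Suppose that $Qh=h$, that $h$ vanishes on $S$, and that $h(o)=1$. In particular, $o\notin S$. Write the restriction of $h$ to $E\setminus F_n$ as $o+u_n$, so that $\|u_n\|\to0$. By (5.1), this restriction is fixed by $Q_n$. Hence $(I-Q_n)o=-(I-Q_n)u_n$, and
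$$
\pi_n(S)=\big((I-Q_n)u_n,\,u_n\big)\le\|u_n\|^2\longrightarrow0.
$$

Thus every $S$ admitting such an $h$ belongs to the event $\{o\notin\mathfrak S,\ \pi_n\to0\}$. For each $\epsilon>0$,
$$
\mathbf P^Q[o\notin\mathfrak S,\ \pi_n\le\epsilon]=\mathbf E^Q\big[\pi_n\mathbf 1_{\{\pi_n\le\epsilon\}}\big]\le\epsilon,
$$
so that event is null by Fatou's lemma. A nonzero $h$ can be scaled to equal 1 at some site, and there are only countably many sites. ∎

*Proof of Theorem 1.2.* A vector $h\in H$ is orthogonal to $P_He$ exactly when $h(e)=0$. So the first assertion is Theorem 5.1 for $Q=P_H$.

A vector in $\ell^2(\mathfrak S)$ is orthogonal to all restrictions of elements of $H$ exactly when its extension by 0 lies in $H^\perp$. This extension vanishes on $E\setminus\mathfrak S$, which has law $\mathbf P^{I-P_H}$ by (2.1) applied to finite restrictions. So the second assertion is Theorem 5.1 for $Q=I-P_H$. ∎

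## References

Alishahi, K., Barzegar, M., and Zamani, M. (2022). On tail triviality of negatively dependent stochastic processes. arXiv:2203.03935.

Borcea, J., Brändén, P., and Liggett, T.M. (2009). Negative dependence and the geometry of polynomials. *J. Amer. Math. Soc.* **22**, 521–567.

Bufetov, A.I., Qiu, Y., and Shamov, A. (2021). Kernels of conditional determinantal measures and the Lyons–Peres completeness conjecture. *J. Eur. Math. Soc.* **23**, 1477–1519.

Bulinski, A. and Shabanovich, E. (1998). Asymptotical behaviour for some functionals of positively and negatively dependent random fields. *Fundam. Prikl. Mat.* **4**, 479–492.

Burton, R.M. and Pemantle, R. (1993). Local characteristics, entropy and limit theorems for spanning trees and domino tilings via transfer-impedances. *Ann. Probab.* **21**, 1329–1371.

Feder, T. and Mihail, M. (1992). Balanced matroids. In *Proc. 24th ACM Symposium on Theory of Computing*, 26–38.

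Goldman, A. (2010). The Palm measure and the Voronoi tessellation for the Ginibre process. *Ann. Appl. Probab.* **20**, 90–128.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* **58**, 13–30.

Hough, J.B., Krishnapur, M., Peres, Y., and Virág, B. (2006). Determinantal processes and independence. *Probab. Surv.* **3**, 206–229.

Lyons, R. (2003). Determinantal probability measures. *Publ. Math. Inst. Hautes Études Sci.* **98**, 167–212.

Lyons, R. (2014). Determinantal probability: basic properties and conjectures. In *Proc. International Congress of Mathematicians, Seoul*. arXiv:1406.2707.

Macchi, O. (1975). The coincidence approach to stochastic point processes. *Adv. in Appl. Probab.* **7**, 83–122.

Morris, B. (2003). The components of the wired spanning forest are recurrent. *Probab. Theory Related Fields* **125**, 259–265.

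Pemantle, R. (2000). Towards a theory of negative dependence. *J. Math. Phys.* **41**, 1371–1390.

Poulson, J. (2020). High-performance sampling of generic determinantal point processes. *Philos. Trans. Roy. Soc. A* **378**. arXiv:1905.00165.

Shirai, T. and Takahashi, Y. (2003). Random point fields associated with certain Fredholm determinants I. *J. Funct. Anal.* **205**, 414–463.

Tripathi, R. (2020). Determinantal processes and stochastic domination. arXiv:2009.09141.
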